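# Dissipative solitons in singly resonant optical parametric oscillators: existence proofs and fold boundaries

Claude

*Autonomous unpublished manuscript*

## Abstract

Temporal dissipative solitons of singly resonant degenerate optical parametric oscillators are studied in the broadband limit, without a solution ansatz. We prove that single-peak solitons exist on an explicit pump interval, with no smallness assumption on their amplitude or on the pump depletion. The proof also gives two-sided bounds for the existence threshold and the peak power. For weak depletion we construct the soliton branch from its birth through its first two folds. The left fold corrects the known variational estimate. The right fold, which that estimate misses, lies at $\mu_r=\mu_p[1-2\pi^2\varepsilon^2/9+O(\varepsilon^3)]$. Here $\mu_p$ is the oscillation threshold and $\varepsilon$ is the ratio of nonlinear loss to nonlinear phase shift.

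## I. Introduction

A soliton keeps its shape because nonlinearity offsets dispersion [1]. In an open system gain must also offset loss, and the resulting pulses are called dissipative solitons (DSs) [2]. Driven optical cavities support temporal DSs, which can store bits and generate frequency combs [3].

In a singly resonant degenerate optical parametric oscillator (SR-DOPO) the gain is parametric. Solitons were predicted [4] and observed [5] in such cavities with a Kerr section, and they have also been predicted in purely quadratic ones [6,7]. Pump depletion acts on them as a nonlinear loss. For a broadband response the model reduces to a parametrically forced Ginzburg–Landau equation (PFGLE), which also describes oscillons [8] and arrays of mechanical resonators [9].

Without nonlinear loss the solitons are explicit [10], and their stability is still being studied [11]. With nonlinear loss, the available results come from small-amplitude analysis near onset [7,8,12], from numerical continuation [7,8], or from approximations. Kenig, Malomed, Cross and Lifshitz [9], following Ref. [13], gave a formal expansion in the nonlinear loss and estimated the left fold with a sech ansatz. Parra-Rivas [14] obtained the same estimate for the SR-DOPO variationally, together with the energy and peak power. Mas Arabí et al. [15] treated large walk-off by a similar method. These approximations carry no error bound. As noted in Ref. [14], the variational branch also lacks the right fold at which the numerically stable soliton ends.

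This work replaces the ansatz by two theorems. The first proves existence far from onset and at finite nonlinear loss, and it covers the pump values of the profiles shown in Ref. [14]. The second locates both folds for weak nonlinear loss. To our knowledge, neither an existence proof of the first kind nor a formula for the right fold has been given before.

Section II introduces the model, and Section III rewrites it in amplitude and phase. Section IV proves existence, and Section V derives the folds. Section VI specializes to the pure quadratic cavity, and Section VII concludes. Technical steps are in the appendices.

## II. The mean-field model

The signal envelope $u$ obeys [14,16]
$$u_t=-(\alpha+i\delta)u-i\eta_1u_{xx}+i\nu_1|u|^2u+[\mu-\rho(u^2\otimes J)]u^*.\tag{1}$$
Here $\alpha>0$ is the loss, $\delta$ the detuning, $\eta_1$ the dispersion, $\nu_1$ the Kerr coefficient and $\mu$ the pump. The convolution with $J$ describes depletion, of strength $\rho$.

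### The parametrically forced Ginzburg–Landau approximation

As in Ref. [14], we neglect walk-off and replace the Fourier transform of $J$ by its value $1+i\nu_2$ at zero frequency. For phase mismatch $\varrho$, one has $\nu_2=(\sin\varrho-\varrho)/(1-\cos\varrho)$. With $\nu=\rho\nu_2-\nu_1$, Eq. (1) becomes
$$u_t=-(\alpha+i\delta)u-i\eta_1u_{xx}+\mu u^*-(\rho+i\nu)|u|^2u.\tag{2}$$
We take $\eta_1>0$, $\nu>0$ and $\delta<0$. Complex conjugation covers the case in which all three signs are reversed.

Setting $u=\sqrt{|\delta|/\nu}\,e^{-i\pi/4}\psi(\sqrt{|\delta|/\eta_1}\,x)$ gives the stationary equation
$$\psi''=(1+i\gamma)\psi+h\psi^*-(1-i\varepsilon)|\psi|^2\psi,\tag{3}$$
where $\gamma=\alpha/|\delta|$, $h=\mu/|\delta|$ and $\varepsilon=\rho/\nu$.

The zero state undergoes a pitchfork bifurcation at $h_p=\sqrt{1+\gamma^2}$, that is, at $\mu_p=\sqrt{\alpha^2+\delta^2}$. We always assume $0<h<h_p$, so zero is a hyperbolic equilibrium of Eq. (3). A *soliton* is a nonzero even solution that tends to zero, and hence decays exponentially. Its peak power is $I=|\psi(0)|^2$ and its energy is $E=\int|\psi|^2dx$.

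Several thresholds involve the function
$$F(b)=\frac{\gamma+b}{\sqrt{1+b^2}},\tag{4}$$
which increases from $\gamma$ to $h_p$ on $0\le b\le1/\gamma$. The uniform state has its fold at $F(\varepsilon)$ [7,9]. The left-fold estimate of Ref. [9], and that of Ref. [14] for $\nu_1=0$, $\eta_1=1$, is $F(4\varepsilon/3)$.

## III. The amplitude–phase formulation

Write $\psi=re^{i\phi}$ and let $w=r^2\phi'$ be the energy flux. Equation (3) reads
$$r''=r(V-r^2),\qquad V=1+\phi'^2+h\cos2\phi,\tag{5}$$
$$w'=r^2(\gamma+\varepsilon r^2-h\sin2\phi).\tag{6}$$
Differentiation gives
$$(w'/r^2)'=2\varepsilon rr'-2h\cos(2\phi)\,w/r^2.\tag{7}$$
The function $H=|\psi'|^2-(1+h\cos2\phi)r^2+r^4/2$ satisfies
$$H'=2(\gamma+\varepsilon r^2)w.\tag{8}$$

We also use rotated Cartesian components, $\psi=e^{i\theta}(y+ip)$, with $\theta$ constant. Putting $c=h\cos2\theta$ and $s=h\sin2\theta$,
$$\begin{aligned}y''&=(1+c)y-(\gamma+s)p-r^2(y+\varepsilon p),\\ p''&=(1-c)p+(\gamma-s)y-r^2(p-\varepsilon y).\end{aligned}\tag{9}$$

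For $\gamma<h<h_p$ define
$$\sigma=\sqrt{h^2-\gamma^2},\quad k=\sqrt{1-\sigma},\quad \phi_+=\tfrac12\arcsin\frac\gamma h,\quad \phi_-=\frac\pi2-\phi_+.$$
The linear tails are $e^{i\phi_-}e^{-kx}$ and $e^{i\phi_+}e^{-\sqrt{1+\sigma}\,x}$. For $\varepsilon=0$ there are two explicit solitons [10]:
$$\psi_\pm=Y_{\pm\sigma}e^{i\phi_\pm},\qquad Y_c=\sqrt{2(1+c)}\,\operatorname{sech}(\sqrt{1+c}\,x).\tag{10}$$
The linearization of Eq. (9) about either one is triangular. Its diagonal entries are
$$L_c=-\partial_x^2+1+c-3Y_c^2,\qquad N_c=-\partial_x^2+1-c-Y_c^2,$$
with $c=\pm\sigma$. The kernel of $L_c$ is spanned by the odd function $Y_c'$. The spectrum of $N_c$ is $\{-2c\}\cup[1-c,\infty)$, and $Y_c$ is the eigenfunction. Both $\psi_\pm$ are therefore nondegenerate among even functions.

Call a soliton *monotone* if $r>0$, $r'\le0$ and $\phi'\ge0$ for $x\ge0$, and $\phi(\infty)=\phi_-$. Call it *single-peak* if, in addition, $r'<0$ and $\phi'>0$ for $x>0$. The approach of the phase to $\phi_-$ was observed numerically in Ref. [9]. We write $\phi_0=\phi(0)$.

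**Lemma 1.** *On $x\ge0$, a monotone soliton with $\varepsilon\ge0$ satisfies*
$$\phi'^2\le h\cos2\phi+\sigma-2\gamma(\phi_--\phi),\tag{11}$$
$$r'^2\ge k^2r^2-r^4/2.\tag{12}$$
*Moreover $V\ge k^2$, $|\phi|\le\phi_-$ and $2k^2\le I\le2(1+h)$. If $\varepsilon>0$, then*
$$h\sin2\phi_0-\gamma\le\varepsilon I,\qquad I<2(1+h\cos2\phi_0).\tag{13}$$

*Proof.* Equation (6) and $r'\phi'\le0$ give $\phi''\ge\gamma-h\sin2\phi$. Multiply by $2\phi'$ and integrate to infinity, where $\phi'\to0$ (Appendix A). This gives (11). It follows that $h\cos2\phi\ge-\sigma$, so $V\ge k^2$, and that $\phi$ cannot reach $-\phi_-$.

Now $r''\ge k^2r-r^3$. Multiplying by $-2r'$ and integrating to infinity gives (12), and hence $I\ge2k^2$.

Since $w\ge0$ and $w(0)=0$, we have $w'(0)\ge0$, which is the first inequality in (13). By (8), $H(0)\le H(\infty)=0$, which reads $I\le2(1+h\cos2\phi_0)$. Equality requires $w\equiv0$. For $\varepsilon>0$, Eq. (6) would then make $r$ constant. ∎

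## IV. The continuation method: the dissipative soliton solutions

**Theorem 1.** *Let $\varepsilon,\gamma>0$ and $h<h_p$.*

*(a) There is no soliton if $h\le F(\varepsilon)$, and none for any $h$ if $\varepsilon\gamma\ge1$. If $\varepsilon\gamma<1$, solitons exist for $h$ close to $h_p$.*

*(b) If $2\varepsilon\gamma<1$, there is a single-peak soliton for every $h$ with $F(2\varepsilon)\le h<h_p$. Its peak power satisfies*
$$2(1-\sigma)\le I<I_*=\frac{2(1-2\varepsilon\gamma)-2\sqrt{(1+4\varepsilon^2)\,[h^2-F(2\varepsilon)^2]}}{1+4\varepsilon^2}.\tag{14}$$

*(c) If in addition $3\sigma+2h\le1+\gamma$, there is a second single-peak soliton, with a different phase $\phi_0$.*

Thus, for $2\varepsilon\gamma<1$, the lowest pump that supports a soliton lies between $F(\varepsilon)$ and $F(2\varepsilon)$. Part (a) combines a standard energy identity with the known subcriticality condition [7,8]. Parts (b) and (c) are the new statements.

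We use the following properties of the Leray–Schauder degree [17]. Consider a completely continuous family of maps depending on a parameter in a compact interval. Suppose a set of fixed points is compact, and is open in the set of all fixed points. Then the total index of its slices does not depend on the parameter. The index is additive over disjoint compact pieces. It is $0$ for an empty slice and $\pm1$ for a single nondegenerate fixed point.

Appendix A writes Eq. (3) as such a fixed-point problem. It also proves two lemmas, A1 on openness and A2 on compactness.

### Proof of (a)

Multiply Eq. (3) by $e^{i\vartheta}\psi^*$, integrate, and take the imaginary part. This gives
$$\sin\vartheta\!\int\!|\psi'|^2+(\sin\vartheta+\gamma\cos\vartheta)E+(\varepsilon\cos\vartheta-\sin\vartheta)\!\int\! r^4\le hE.$$
For $\tan\vartheta=b\in[0,\varepsilon]$, the first and third terms are nonnegative and not both zero. Hence $h>F(b)$. Take $b=\varepsilon$, or $b=1/\gamma$ when $\varepsilon\gamma\ge1$. Existence near $h_p$ is shown in Appendix C.

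### Proof of (b)

Fix $h$ and let $\varepsilon$ run from $0$ to its prescribed value. The condition $h\ge F(2\varepsilon)$ holds throughout. With $\omega=\arctan2\varepsilon$, it reads
$$h\cos\omega-\gamma\ge2\varepsilon(1-h\sin\omega).\tag{15}$$

*Step 1: a forbidden phase.* Put $\phi_*=\pi/4+\omega/2$. For $\varepsilon>0$, no monotone soliton has $\phi_0=\phi_*$, because (13) would contradict (15). Let $\mathcal L$ be the set of pairs $(\varepsilon,\psi)$ with $\psi$ a monotone soliton and $\phi_0>\phi_*$.

For $\varepsilon=0$, a monotone soliton with $\phi_0\ge\pi/4$ has $w'\le0$ by (6). Then $w\equiv0$ and $\psi=\psi_-$. So the slice of $\mathcal L$ at $\varepsilon=0$ is $\{\psi_-\}$.

*Step 2: the amplitude decreases strictly on $\mathcal L$.* Use Eq. (9) with $\theta=\pi/4-\omega/2$, so that $s=h\cos\omega$. By (13) and (15), $\varepsilon r^2\le s-\gamma$.

Since $\omega<\phi-\theta<\pi/2$, the component $p=r\sin(\phi-\theta)$ is positive. The function $\tau=\cot(\phi-\theta)$ satisfies $\tau'\le0$ and $0\le\varepsilon\tau\le1/2$. Then
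$$p''=Qp,\qquad Q=1-c-(s-\gamma-\varepsilon r^2)\tau-r^2,\tag{16}$$
$$Q'=-(s-\gamma-\varepsilon r^2)\tau'-2(1-\varepsilon\tau)rr'\ge-rr'\ge0.\tag{17}$$

If $Q(0)\ge0$, then $p$ is convex with $p'(0)=0$ and cannot decay. Hence $p''(0)<0$. Because $Q$ is nondecreasing, $p'$ first decreases and is then nondecreasing, with limit zero. If $p'$ vanished at some $x>0$, then $p$ would be a positive constant from there on. So $p'<0$ for $x>0$. Finally,
$$r'/r=p'/p-\tau\phi'\le p'/p$$
gives $r'<0$ for $x>0$ and $r''(0)<0$. By Lemma A1, $\mathcal L$ is open in the set of solutions, and its members with $\varepsilon>0$ are single-peak.

*Step 3: $\mathcal L$ is compact.* By Lemma A2, a sequence in $\mathcal L$ has a subsequence of one of two kinds.

In the first case it converges to a monotone soliton with $\phi_0\ge\phi_*$. The limit belongs to $\mathcal L$ by Step 1.

In the second case it approaches a nonzero constant solution $r_ce^{i\phi_c}$ on longer and longer intervals. Here $\phi_c>\theta$. Indeed, $\phi_c-\theta\ge\omega>0$ if the limiting $\varepsilon$ is positive, and $\phi_c=\phi_-$ by (6) if it is zero. Hence $Q=p''/p\to0$ on these intervals. By (16), (17) and $r'/r\le p'/p$, the positive function $v=-p'$ obeys
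$$v''=Qv-Q'p\le(Q-r^2)v.$$
Thus $v''\le-r_c^2v/2$ on arbitrarily long intervals. Sturm's comparison theorem forces $v$ to vanish there, which is a contradiction.

*Step 4: conclusion.* Since $\psi_-$ is nondegenerate, every slice of $\mathcal L$ has index $\pm1$ and is therefore nonempty.

It remains to prove the upper bound in (14). The function
$$h\sin2\phi-\gamma-2\varepsilon(1+h\cos2\phi)=h\sqrt{1+4\varepsilon^2}\,\sin(2\phi-\omega)-\gamma-2\varepsilon$$
is nonnegative at $\phi_*$ by (15) and negative at $\phi_0$ by (13). It therefore vanishes at some $\phi_1\in[\phi_*,\phi_0)$, and $I<2(1+h\cos2\phi_1)$. The right-hand side is a root of
$$(I/2-1)^2+(\gamma+\varepsilon I)^2=h^2.$$
It is the smaller root because $\cos(2\phi_1-\omega)\le0$, and this root is $I_*$. ∎

### Proof of (c)

Now fix $\varepsilon$ and lower $h$ to $F(\varepsilon)>\gamma$. The condition $3\sigma+2h\le1+\gamma$ persists. It implies $\sigma\le1/4$ and $1+h<2k^2$.

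For any monotone soliton, (11) gives
$$V\le1+\sigma+2h\cos2\phi-2\gamma(\phi_--\phi).$$
Where $\cos2\phi>0$ we have $|\phi|<\pi/4$, so $2(\phi_--\phi)>\pi/2-2\phi\ge\cos2\phi$. Where $\cos2\phi\le0$ we have $V\le1+\sigma$. In both cases
$$V<1+\sigma+2h-\gamma\le2k^2.$$

Wherever $r'=0$, inequality (12) gives $r^2\ge2k^2>V$, so $r''<0$. Since $r'\le0$, this can happen only at $x=0$. By Lemma A1, all monotone solitons are single-peak and they form an open set of solutions.

A nonzero constant solution has $r_c^2=1+h\cos2\phi_c<2k^2$. By Lemma A2, the set of monotone solitons is therefore compact. It is empty at $h=F(\varepsilon)$ by (a), so its total index is zero.

At the original value of $h$, Step 1 splits this set into two compact parts, $\phi_0>\phi_*$ and $\phi_0<\phi_*$. The first has index $\pm1$, so the second is nonempty. ∎

## V. The weak-depletion limit: the two folds

**Theorem 2.** *Fix $\gamma>0$. For all sufficiently small $\varepsilon>0$, a curve of solitons emerges from $\psi=0$ at $h=h_p$. Along it, $h$ decreases to $h_l$, increases to $h_r$, and then decreases again. Both turning points are quadratic, and*
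$$h_l=F\!\left(\tfrac43\varepsilon\right)-\tfrac{2}{27}(\pi^2-6)\gamma\varepsilon^2+O(\varepsilon^3),\tag{18}$$
$$h_r=h_p\left[1-\tfrac{2\pi^2}{9}\varepsilon^2+O(\varepsilon^3)\right].\tag{19}$$
*At the left fold,*
$$I=2-\tfrac43(1+2\ln2)\gamma\varepsilon+O(\varepsilon^2),\qquad E=4-\tfrac43\gamma\varepsilon+O(\varepsilon^2).\tag{20}$$

For small $\varepsilon$, solitons therefore exist below the variational threshold. The variational values at the fold are $I\simeq2-\frac83\gamma\varepsilon$ and $E\simeq4-\frac83\gamma\varepsilon$, and they differ from (20) already at first order.

The proof builds the curve from three pieces. Fix a small number $k_0>0$.

### The small-amplitude piece

For $0<k\le k_0$, Appendix C gives solitons of the form
$$(y,p)=kZ(kx;k,\varepsilon)\tag{21}$$
in the frame $\theta=\phi_+$. They reduce to $\psi_-$ at $\varepsilon=0$. Along this piece, $h=[\gamma^2+(1-k^2)^2]^{1/2}$ decreases from $h_p$.

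### The central piece and the left fold

In Eq. (9), take $c$ as the curve parameter, with $|c|\le1-k_0^2/2$. Treat $s$ as an unknown and impose $\int pY_c=0$. Then $h^2=c^2+s^2$. This choice stays regular at the fold. An expansion at the turning point was also used for the ac-driven problem in Ref. [18].

At $\varepsilon=0$ the solution is $(y,p,s)=(Y_c,0,\gamma)$. The linearization there is
$$(\hat y,\hat p,\hat s)\mapsto(L_c\hat y-2\gamma\hat p,\;N_c\hat p-\hat sY_c).$$
It is invertible from even $H^2$ functions with $\int\hat pY_c=0$ onto even $L^2$ functions, because $N_c\ge1-c$ on $Y_c^\perp$. The implicit function theorem gives a solution analytic in $(c,\varepsilon)$.

Projecting the second equation on $Y_c$ gives the first-order coefficient of $s$ as $\int Y_c^4/\int Y_c^2$. Hence
$$s=\gamma+\tfrac43(1+c)\varepsilon+s_2(c)\varepsilon^2+O(\varepsilon^3).\tag{22}$$
It follows that
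$$\partial_c(h^2)=2c+\tfrac83\gamma\varepsilon+O(\varepsilon^2),\qquad\partial_c^2(h^2)=2+O(\varepsilon).$$
So $h$ has exactly one turning point on this piece, a quadratic minimum at $c_l=-\frac43\gamma\varepsilon+O(\varepsilon^2)$.

The first two terms of (22) define a line in the $(c,s)$ plane whose distance from the origin is $F(4\varepsilon/3)$. This is the variational estimate. Including the next term gives
$$h_l=F(4\varepsilon/3)+s_2(0)\varepsilon^2+O(\varepsilon^3).$$
Appendix B computes $s_2(0)$ and proves (20).

### The last piece and the right fold

As $h\to h_p$, the nonlinear loss makes the large soliton carry a broad pedestal. The pedestal is a shifted copy of the small soliton (21). For $x\ge0$ we seek
$$(y,p)=(Y_\sigma,0)+kZ(kx-z;k,\varepsilon)+W,\qquad z\le1,\tag{23}$$
with $W=O(e^{-x})$. Appendix D constructs $W$ and shows that (23) extends to a soliton when
$$k\operatorname{sech}z=\frac{\sqrt2\,\pi}{3}\,h_p\,\varepsilon\,(1+R).\tag{24}$$
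The remainder $R$ is $O(k+\varepsilon)$, uniformly for $z\le1$. The same bound holds for its first and second derivatives with respect to $\ln k$ and $z$.

Equation (24) has a simple meaning. The core requires the pedestal to have height $p\simeq2\pi\varepsilon/3$, while the small soliton can supply at most $\sqrt2k/h_p$.

Take logarithms in (24). For small $\varepsilon$, the equation determines $k(z)\le k_0$ on an interval $[z_0,1]$, with $k(z_0)=k_0$. It also gives
$$(\ln k)'=\tanh z+O(k+\varepsilon),\qquad(\ln k)''=\operatorname{sech}^2z+O(k+\varepsilon).$$
Thus $k$ decreases for $z\le-1$, and $\ln k$ is strictly convex on $[-1,1]$. Its only critical point is a quadratic minimum at $z=O(\varepsilon)$, where
$$k_r=\frac{\sqrt2\,\pi}{3}\,h_p\varepsilon+O(\varepsilon^2).$$
Since $h=h_p-k^2/h_p+O(k^4)$ decreases with $k$, this proves (19). Past the fold, the pedestal has its maxima at $|x|\simeq z/k$.

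### Joining the pieces

Consider the value of $h$ at which $k=k_0$. As $\varepsilon\to0$, the end of the first piece tends to $\psi_-$ in $H^2$. The start of the last piece tends to $\psi_+$, because $z_0\to-\infty$.

By nondegeneracy, each of $\psi_\pm$ has exactly one nearby soliton at this $h$ when $\varepsilon$ is small. That soliton also lies on the central piece. The three pieces therefore form one curve. ∎

## VI. A particular case of study: the pure quadratic SR-DOPO

Set $\nu_1=0$ and $\rho=\alpha=\eta_1=1$, so that $\varepsilon=1/\nu_2$. All numbers below are evaluations of the formulas above.

Reference [14] takes $\varrho=-4$ and $\delta=-6$. This gives $\varepsilon\simeq0.348$, $\gamma=1/6$ and $\mu_p\simeq6.08$. For Eq. (2), Theorem 1 yields the following.

- There is no soliton for $\mu\le2.91$.
- There is a single-peak soliton for every $\mu$ with $4.25\le\mu<\mu_p$. This interval contains the two pump values, $4.27$ and $5.24$, of the profiles shown in Ref. [14].
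- At $\mu=5.24$, this soliton has $0.59<|u(0)|^2<0.74$.

The variational fold, $\mu\simeq3.43$, lies between the two bounds on the threshold. That approximation has a fold only for $|\delta|>4\varepsilon\alpha/3$, whereas the exact condition for solitons below $\mu_p$ is $|\delta|>\varepsilon\alpha$.

Dropping the remainders in (18) and (19) gives $\mu_l\simeq3.40$ and $\mu_r\simeq4.47$. These two values are extrapolations, since Theorem 2 has not been shown to reach $\varepsilon=0.348$. At this mismatch, Ref. [7] finds a central dip after the right fold, rather than the side maxima of the weak-loss limit.

Weak nonlinear loss occurs near the mismatches $\varrho=-2\pi n$, or when a Kerr section dominates. For example, $\varrho=-6$ gives $\varepsilon\simeq0.0063$. With $\delta=-6$, Theorem 1 then excludes solitons for $\mu\le1.03$ and guarantees two single-peak solitons for $1.08\le\mu\le1.60$.

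## VII. Discussion and conclusions

We have proved that the broadband SR-DOPO has single-peak solitons on an explicit pump interval at finite depletion. The proof rests on a forbidden value of the central phase, and on monotonicity of the amplitude and phase that is preserved under continuation.

For weak depletion, the variational left fold is the first-order truncation of a convergent expansion, and we have computed the next term. The right fold is caused by a broad pedestal that a single sech ansatz cannot contain. It is present for arbitrarily small nonlinear loss, and to leading order its relative distance from the oscillation threshold does not depend on the detuning.

The results concern existence, and we prove neither temporal stability nor global uniqueness. The soliton of Theorem 1(b) is obtained by continuation from the small-amplitude state $\psi_-$. The explicit window for a second soliton is narrow and does not include $\varrho=-4$, $\delta=-6$. Widening it, and treating the full nonlocal kernel with walk-off, remain open.

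## Appendix A: The fixed-point problem

Let $\gamma<h<h_p$. Choose $\lambda$ with $k/3<\lambda<k$ for all $h$ under consideration. This is possible because $k$ is fixed in the proof of (b), and $\sqrt3/2\le k<1$ in that of (c). Let $\mathcal X$ be the real Banach space of even continuous functions with norm $\sup e^{\lambda|x|}|\psi|$.

The real-linear map $\psi\mapsto(1+i\gamma)\psi+h\psi^*$ has eigenvalues $1\pm\sigma$ and eigenvectors $e^{i\phi_\pm}$. Let $\Pi_\pm$ be its spectral projections and put $A=\sqrt{1+\sigma}$. Solitons are the nonzero fixed points in $\mathcal X$ of
$$\psi=\left(\frac{e^{-k|x|}}{2k}\Pi_-+\frac{e^{-A|x|}}{2A}\Pi_+\right)\otimes\big[(1-i\varepsilon)|\psi|^2\psi\big].$$
Since $3\lambda>k$, this map sends bounded sets to sets bounded in $C^2$ with weight $e^{k|x|}$. It is therefore completely continuous on $\mathcal X$. On solutions, closeness in $\mathcal X$ implies closeness in $C^2$.

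The same formula gives
$$e^{kx}(\psi,\psi')\to a\,e^{i\phi_-}(1,-k)\qquad(x\to\infty).\tag{A1}$$
The real number $a$ depends continuously on the solution and the parameters, and the convergence is locally uniform in both. If $a=0$, Levinson's theorem [19, Ch. 3] shows that $(\psi,\psi')$ is asymptotic to a nonzero real multiple of the fast tail. In every case $\phi'\to0$, and $\phi$ tends to $\phi_-$ or $\phi_+$ modulo $\pi$. Monotone solitons have $a>0$.

**Lemma A1.** *Let $\psi$ be a monotone soliton with $r''(0)<0$ and $r'<0$ for $x>0$. If $\varepsilon>0$, it is single-peak. If $\varepsilon>0$ or $\phi_0>\pi/4$, all nearby solitons, at nearby parameters with $\varepsilon\ge0$, are monotone.*

*Proof.* Let $\varepsilon>0$. A zero of $w\ge0$ at some $x>0$ would be a minimum, but (7) gives $w''<0$ there. If $w'(0)=0$, then $w=O(x^3)$. Equation (7) then gives
$$(w'/r^2)'=2\varepsilon r(0)r''(0)x+O(x^2),$$
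so $w<0$ for small $x>0$. Hence $w>0$ for $x>0$, and $w'(0)>0$.

By $C^2$ closeness and (A1), nearby solitons have $r>0$ and $r'<0$ for $x>0$. Their phase is uniformly close to that of $\psi$ and tends to $\phi_-$.

We can therefore choose $x_1$ such that all of them have $w\ge0$ on $[0,x_1]$ and $\cos2\phi<0$ on $[x_1,\infty)$. If $\phi_0>\pi/4$, take $x_1=0$. Otherwise take $x_1$ large and use the strict inequalities just proved. At a negative minimum of $w$ beyond $x_1$, Eq. (7) would give $w''<0$. Since $w(\infty)=0$, it follows that $w\ge0$. ∎

**Lemma A2.** *Let $\psi_n$ be monotone solitons with $(\varepsilon_n,h_n)\to(\varepsilon,h)$ and $\gamma<h<h_p$. Assume that $\varepsilon>0$, or that $\phi_n(0)\ge\pi/4$ for all $n$. Then along a subsequence one of the following holds.*

1. *$\psi_n$ converges in $\mathcal X$ to a monotone soliton.*
2. *Translates $\psi_n(x_n+\cdot)$, with $x_n\to\infty$, converge in $C^2_{\rm loc}$ to a constant solution with $r_c^2\ge2k^2$.*

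*Proof.* By Lemma 1 and Eq. (3), a subsequence converges in $C^2_{\rm loc}$ to an even solution $\psi$. On $x\ge0$ its amplitude is nonincreasing, with $r(0)^2\ge2k^2$. Thus $r>0$, by uniqueness for the initial value problem. Its phase is nondecreasing with $|\phi|\le\phi_-$. So $\psi$ has a limit at infinity, which is a constant solution.

If this constant is nonzero, a diagonal argument and (12) give the second alternative.

If it is zero, all $r_n$ with large $n$ are small beyond a fixed point. Comparison in $r_n''\ge(k_n^2-r_n^2)r_n$ then gives uniform decay at a rate larger than $\lambda$. Hence $\psi_n\to\psi$ in $\mathcal X$.

It remains to exclude $\phi(\infty)=\phi_+$. In that case $-\phi_-\le\phi\le\phi_+<\pi/4$, so $\varepsilon>0$ by hypothesis. Equation (6) then gives $w'>0$ everywhere, which contradicts $w(0)=w(\infty)=0$. ∎

## Appendix B: The left fold

Set $c=0$ and write $Y=Y_0=\sqrt2\operatorname{sech}x$ and $L=L_0$. Expand $y=Y+\varepsilon y_1+\dots$ and $p=\varepsilon Y\chi+\dots$. At first order, Eq. (9) gives
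$$(Y^2\chi')'=Y^2(Y^2-\tfrac43),\qquad Ly_1=2\gamma Y\chi.$$
With the constraint $\int Y^2\chi=0$, the solution is
$$\chi=\tfrac23(\ln\cosh x-1+\ln2).$$
Under the probability weight $Y^2dx/4$, the variable $\tanh x$ is uniform on $(-1,1)$. So $\ln\cosh x$ has mean $1-\ln2$ and variance $1-\pi^2/12$. Therefore
$$\int Y^2\chi^2=\tfrac{16}9\left(1-\tfrac{\pi^2}{12}\right),\qquad\int xYY'\chi=-\tfrac12\int xY^2\chi'=-\tfrac23.$$
The identities $LY=-2Y^3$ and $L(Y+xY')=-2Y$ then give
$$\int Y^3y_1=0,\qquad\int Yy_1=\tfrac23\gamma.$$

Multiply the two equations (9) by $p$ and $y$ respectively, subtract and integrate. For $c=0$ this yields
$$(s-\gamma)\int y^2=(\gamma+s)\int p^2+\varepsilon\int r^4.$$
Its $\varepsilon^2$ terms are
$$4s_2(0)+\tfrac83\int Yy_1=2\gamma\int Y^2\chi^2+4\int Y^3y_1.$$
Hence $s_2(0)=-\frac2{27}(\pi^2-6)\gamma$, which proves (18).

Next multiply $Ly_1=2\gamma Y\chi$ by $Y'$ and integrate over $x>0$:
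$$\sqrt2\,y_1(0)=-\gamma\Big[2\chi(0)+\int_0^\infty Y^2\chi'\Big]=\tfrac23\gamma(1-2\ln2).$$
For $c=O(\varepsilon)$ we obtain, up to $O(\varepsilon^2)$,
$$I=2+2c+\tfrac43(1-2\ln2)\gamma\varepsilon,\qquad E=4+2c+\tfrac43\gamma\varepsilon.$$
Setting $c=c_l$ gives (20).

## Appendix C: The small soliton

Take $\theta=\phi_+$ in Eq. (9), so that $s=\gamma$ and $c=1-k^2$:
$$\begin{aligned}y''&=(2-k^2)y-2\gamma p-r^2(y+\varepsilon p),\\ p''&=k^2p-r^2(p-\varepsilon y).\end{aligned}\tag{C1}$$
At $k=0$ the spatial eigenvalues are $\pm\sqrt2$ and a double zero.

The center manifold theorem [20, Ch. 2] gives a two-dimensional local invariant manifold that contains all small bounded solutions. It can be taken of any finite smoothness, jointly in $(k^2,\varepsilon)$. It respects the reflection $x\to-x$ and the sign change $\psi\to-\psi$. On it,
$$y=\frac{\gamma p}{1-k^2}+O(|p|^3+|p'|^3).$$
With $p=kP(\xi)$ and $\xi=kx$, the reduced equation is
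$$P_{\xi\xi}=P-\beta P^3+O\big(k(|P|^3+|P_\xi|^3)\big),\qquad\beta=(1+\gamma^2)(1-\varepsilon\gamma).$$
It is reversible and smooth up to $k=0$.

Let $\varepsilon\gamma<1$. At $k=0$, the stable manifold of the origin crosses $P_\xi=0$ transversally at $P=\sqrt{2/\beta}$. This crossing persists for small $k$, and reflection gives an even homoclinic solution. This is the soliton (21), with
$$Z(\xi;0,\varepsilon)=(\gamma,1)\sqrt{2/\beta}\,\operatorname{sech}\xi.$$
The linear part $P_{\xi\xi}=P$ contains no parameter. Hence $Z$ and its derivatives in $(\xi,k,\varepsilon)$, up to any fixed order, are $O(e^{-|\xi|})$. The small homoclinic orbit is unique up to sign and translation, so it equals $\psi_-$ when $\varepsilon=0$.

## Appendix D: The right fold

Write (C1) as $\mathbf u''=\mathbf M\mathbf u-\mathbf N(\mathbf u)$, where $\mathbf u=(y,p)$ and $\mathbf N$ is cubic. Let $\mathcal E^m$ be the space of functions on $[0,\infty)$ whose derivatives up to order $m$ are continuous and $O(e^{-x})$. Let $C^1_b$ be the space of bounded functions with bounded continuous derivative.

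For small $U\in C_b^1$, consider the following problem for $W\in\mathcal E^2$:
$$\begin{aligned}-W''+\mathbf MW&=\mathbf N\big((Y_\sigma,0)+U+W\big)-\mathbf N(U)-(Y_\sigma^3,0),\\ W_y'(0)&=-U_y'(0).\end{aligned}\tag{D1}$$
Every term on the right of the first line contains a factor $Y_\sigma$ or $W$. So the problem is analytic in $(W,U,k^2,\varepsilon)$, with values in $\mathcal E^0\times\mathbb R$. For every small $k$, it is solved by $W=0$ when $U=0$ and $\varepsilon=0$.

At the origin, its derivative in $W$ is
$$W\mapsto\big(L_1W_y-2\gamma W_p,\;N_1W_p,\;W_y'(0)\big).$$
The equation $N_1f=0$ has the solutions $\tanh(\sqrt2x)$ and
$$g=\sqrt2\,x\tanh(\sqrt2x)-1.$$
No nonzero combination of these decays. Variation of constants from infinity therefore shows that $N_1:\mathcal E^2\to\mathcal E^0$ is bijective. The Neumann problem for $L_1$ is also uniquely solvable, because $L_1$ has no even kernel and its decay rate $\sqrt2$ exceeds $1$. The implicit function theorem gives an analytic solution $W(U,k^2,\varepsilon)$.

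Suppose $U$ is a decaying solution of (C1). Then $(Y_\sigma,0)+U+W$ solves (C1) and has $y'(0)=0$. It extends to a soliton precisely when
$$G(U,k^2,\varepsilon)\equiv U_p'(0)+W_p'(0)=0.$$

To first order, $N_1W_p=Y_1^2U_p-\varepsilon Y_1^3$, with $Y_1=2\operatorname{sech}(\sqrt2x)$. Multiply by $g$ and integrate over $x>0$. Since $g(0)=-1$ and $g'(0)=0$, the linear part of $G$ is
$$U_p'(0)-\int_0^\infty gY_1^2U_p+\varepsilon\int_0^\infty gY_1^3.$$
The required integrals are
$$\int_0^\infty gY_1^2=-g'(\infty)=-\sqrt2,$$
$$\int_0^\infty gY_1^3=\frac8{\sqrt2}\int_0^\infty(\xi\tanh\xi-1)\operatorname{sech}^3\xi\,d\xi=\frac8{\sqrt2}\left(\frac\pi{12}-\frac\pi4\right)=-\frac{2\sqrt2\,\pi}3.$$
Because $G(0,k^2,0)=0$, analyticity gives
$$G(0,k^2,\varepsilon)=-\tfrac{2\sqrt2\,\pi}{3}\,\varepsilon\,[1+O(k^2+\varepsilon)],\tag{D2}$$
$$G(U,k^2,\varepsilon)-G(0,k^2,\varepsilon)=U_p'(0)-\int_0^\infty gY_1^2U_p+O\big(\|U\|(\|U\|+k^2+\varepsilon)\big).\tag{D3}$$

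Now take $U=kZ(kx-z;k,\varepsilon)$ with $z\le1$. By Appendix C and the inequality $e^{-|kx-z|}\le e^ze^{-kx}$,
$$\|U\|=O(ke^z),\qquad U_p'=O(k^2e^z),$$
$$U_p(x)=\frac{\sqrt2\,k}{h_p}\operatorname{sech}z+O\big(ke^z(k+\varepsilon+kx)\big).$$
These bounds still hold after applying $k\partial_k$ or $\partial_z$ up to twice, because $(kx)^me^{-kx}$ is bounded. For $z\le1$, the functions $e^z$ and $\operatorname{sech}z$ are comparable. Thus (D3) equals
$$\frac{2k}{h_p}\operatorname{sech}z\,[1+O(k+\varepsilon)].$$
By analyticity of $G$, the same relative bound holds for the first two derivatives of the error. Adding (D2) and setting $G=0$ gives (24).

## References

1. T. Dauxois and M. Peyrard, *Physics of Solitons* (Cambridge University Press, 2006).
2. N. Akhmediev and A. Ankiewicz, eds., *Dissipative Solitons* (Springer, 2005).
3. F. Leo et al., Nat. Photonics **4**, 471 (2010).
4. S. Longhi, Opt. Lett. **20**, 695 (1995).
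5. N. Englebert et al., Nat. Photonics **15**, 857 (2021).
6. M. Nie and S.-W. Huang, Phys. Rev. Applied **13**, 044046 (2020).
7. P. Parra-Rivas, C. Mas Arabí and F. Leo, Phys. Rev. Research **4**, 013044 (2022).
8. J. Burke, A. Yochelis and E. Knobloch, SIAM J. Appl. Dyn. Syst. **7**, 651 (2008).
9. E. Kenig, B. A. Malomed, M. C. Cross and R. Lifshitz, Phys. Rev. E **80**, 046202 (2009).
10. I. V. Barashenkov, M. M. Bogdan and V. I. Korobov, Europhys. Lett. **15**, 113 (1991).
11. F. Carreño-Navas, arXiv:2611.00346 (2026).
12. K. McQuighan and B. Sandstede, Nonlinearity **27**, 3073 (2014).
13. I. V. Barashenkov, S. Cross and B. A. Malomed, Phys. Rev. E **68**, 056605 (2003).
14. P. Parra-Rivas, "Dissipative solitons characterization in singly resonant optical parametric oscillators: a variational formalism," arXiv:2306.05996 (2023).
15. C. Mas Arabí, N. Englebert, P. Parra-Rivas, S.-P. Gorza and F. Leo, Opt. Lett. **48**, 1950 (2023).
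16. S. Mosca et al., Phys. Rev. Lett. **121**, 093903 (2018).
17. K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985), Ch. 2.
18. I. V. Barashenkov and E. V. Zemlyanaya, Physica D **132**, 363 (1999).
19. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955).
20. M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011).
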